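\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bbbq{\mathbb Q}
\def\bbbc{\mathbb C}
\def\bbbz{\mathbb Z}
\def\bv{\mathbf v}
\def\bh{\mathbf h}
\def\bg{\mathbf g}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title[Integrating factors and duality relations]
{Integrating factors and duality relations for hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C20, 33D15}

\begin{abstract}
We give a short proof of the duality relations of Beukers and Jouhet for
hypergeometric and basic hypergeometric series. By taking one constant term we
show that the dual series are the integrating factors of the hypergeometric
operator. All the relations, including the rationality of every entry, are then
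read off from the same operator identity. A single proposition serves both cases,
and the only tool is Lagrange interpolation at $r$ points.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and notations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Certain sums of products of two hypergeometric series are rational functions.
In order two the first example follows from Euler's transformation. In order
three such identities were found by Darling~\cite{Da32} and Bailey~\cite{Ba33},
and in arbitrary order by Nesterenko~\cite{Ne95} and Gorelov~\cite{Go10}.
Beukers and Jouhet~\cite{BJ15} obtained a full matrix of relations, together with
a $q$-analogue. Our purpose is to simplify the proof of their two theorems.

Fix $r\ge2$ and complex numbers $a_1,\ldots,a_r,b_1,\ldots,b_r$, where $b_r=1$ and
the $b_j$ are distinct modulo $\bbbz$. We write $\theta=z\frac{d}{dz}$ and
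$(x)_n=x(x+1)\cdots(x+n-1)$. For $1\le i\le r$ consider the series
\begin{align*}
f_i(z)&:=z^{1-b_i}\sum_{n\ge0}z^n\prod_{j=1}^r\frac{(a_j+1-b_i)_n}{(b_j+1-b_i)_n},\\
g_i(z)&:=z^{b_i-1}\sum_{n\ge0}z^n\prod_{j=1}^r\frac{(b_i-a_j)_n}{(b_i+1-b_j)_n}.
\end{align*}
The denominators with $j=i$ equal $n!$, so both sums are of type ${}_rF_{r-1}$.
The first result is~\cite[Theorem~1.1]{BJ15}.

\begin{theorem}\label{duality}
Let $H=\bbbq(a_1,\ldots,a_r,b_1,\ldots,b_r)$, and for $0\le k,l\le r-1$ put
$$M_{kl}:=\sum_{i=1}^rc_i\,\theta^k(f_i)\,\theta^l(g_i),\qquad
c_i:=\prod_{j\ne i}\frac1{b_j-b_i}.$$
Then $M_{kl}\in H(z)$. Moreover $M_{kl}=0$ for $k+l\le r-2$, and
$M_{kl}=(-1)^l/(1-z)$ for $k+l=r-1$.
\end{theorem}

For instance, when $r=2$ the matrix of these sums is
\begin{equation}\label{example}
(M_{kl})=\begin{pmatrix}0&\frac{-1}{1-z}\\[3pt]
\frac1{1-z}&\frac{b_1-1+(1-a_1-a_2)z}{(1-z)^2}\end{pmatrix}.
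\end{equation}
In the arXiv version of~\cite{BJ15} the sign on the antidiagonal is printed as
$(-1)^k$. This agrees with $(-1)^l$ for odd $r$ and has to be corrected for even
$r$. Indeed, for $r=2$ the definition gives directly $M_{10}=c_1(1-b_1)=1$ at $z=0$.

In the basic case let $0<|q|<1$ and let the $a_j,b_j$ be non-zero, with $b_r=q$ and
$b_i/b_j\notin q^{\bbbz}$ for $i\ne j$. Fix a value of $\log q$, so that $q^s$ is
defined for $s\in\bbbc$, and choose $\beta_i$ with $q^{\beta_i}=b_i$. We write
$(x;q)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$ and
$t=q^{r-1}a_1\cdots a_r/(b_1\cdots b_r)$. The series, now of type
${}_r\phi_{r-1}$, are
\begin{align*}
f_i(q;z)&:=z^{1-\beta_i}\sum_{n\ge0}z^n
\prod_{j=1}^r\frac{(qa_j/b_i;q)_n}{(qb_j/b_i;q)_n},\\
g_i(q;z)&:=z^{\beta_i-1}\sum_{n\ge0}(tz)^n
\prod_{j=1}^r\frac{(b_i/a_j;q)_n}{(qb_i/b_j;q)_n}.
\end{align*}
The substitution $z\mapsto qz$ is understood to multiply $z^s$ by $q^s$.
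The second result is~\cite[Theorem~1.2]{BJ15}.

\begin{theorem}\label{qduality}
Let $H_q=\bbbq(q,a_1,\ldots,a_r,b_1,\ldots,b_r)$, and for $0\le k,l\le r-1$ put
$$M_{kl}(q):=\sum_{i=1}^rc_i(q)\,f_i(q;q^kz)\,g_i(q;q^lz),\qquad
c_i(q):=qb_i^{r-2}\prod_{j\ne i}\frac1{b_i-b_j}.$$
Then $M_{kl}(q)\in H_q(z)$. The entries with $l\le k$ vanish, apart from
$$M_{r-1,0}(q)=\frac{(-1)^{r+1}q^r}{b_1\cdots b_r-a_1\cdots a_rq^{r-1}z},$$
and $M_{k,k+1}(q)=1/(1-q^kz)$ for $0\le k\le r-2$.
\end{theorem}

We know of two earlier approaches. Beukers and Jouhet determine the dual of the
module attached to an operator and construct an invariant bilinear form. They
compute the dual hypergeometric equation, evaluate the form on the pairs
$(g_i,f_j)$, and invert its matrix as well as two Wronskian matrices. This is done
once for differential modules and once for difference modules.

The other approach, which goes back to Bailey, expands the products and recognizes
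the coefficient of $z^n$ as a sum of residues. Feng, Kuznetsov and
Yang~\cite{FKY16} gave it a short form, based on partial fractions with $r(n+1)$
poles. Their identities were extended in~\cite{KK19,KKK20}. As noted
in~\cite{KZ26}, even these extensions do not contain Theorems~\ref{duality}
and~\ref{qduality} in full. Karp and Zhang~\cite{KZ26} recently obtained both
theorems as special cases of identities with integer shifts of the parameters,
which we do not consider here. In the differential case they prove rationality by
analyzing the residue at infinity with the asymptotic expansion of $\log\Gamma$.

Our proof starts from the $f_i$ alone. If $L$ is the hypergeometric operator, the
$i$-th row of the inverse Wronskian matrix of the $f_j$ gives an operator $L_i$ such
that
$$\theta\circ L_i=h_iL$$
for some series $h_i$. We apply this identity to a monomial. The left-hand side then
has no constant term, and this shows that $h_i=c_ig_i$. The coefficients of the
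powers of $\theta$ in the same identity give Theorem~\ref{duality}.
Theorem~\ref{qduality} follows in the same way. No bilinear form has to be
constructed or evaluated, and the products $f_ig_i$ are never expanded.

That the inverse Wronskian matrix provides integrating factors, and that these solve
the adjoint equation, belongs to the classical theory going back to Lagrange; see
\cite[Chapter~V]{In56}. Cofactors of a Wronskian are also used by Zhou~\cite{Zh20} to
obtain quadratic relations for Bessel moments. The work closest to ours
is~\cite{BJ15}, whose matrix identity $\mathbb G^t\Psi\mathbb F=C$ builds the inverse
Wronskian matrix out of the $g_i$. The simplification comes from going in the
opposite direction and identifying the $h_i$ by a constant term. No result from the
references is used in the proofs.

Section~\ref{factors} contains the general argument, for differential and
$q$-difference operators together. We specialize it to Theorem~\ref{duality} in
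Section~\ref{hypergeometric} and to Theorem~\ref{qduality} in
Section~\ref{qhypergeometric}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrating factors and duality}\label{factors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sums $M_{kl}$ and $M_{kl}(q)$ are power series in $z$, so we may compute
formally. We work in the commutative ring of formal series $\sum_sy_sz^s$ with complex
coefficients whose exponents lie in finitely many sets $\rho+\bbbz_{\ge0}$,
$\rho\in\bbbc$. It contains $\bbbc(z)$, and it carries the derivation
$\theta:z^s\mapsto sz^s$ and the automorphism $\sigma:z^s\mapsto q^sz^s$. Put
$$\begin{array}{llll}
D=\theta,&\partial=\theta,&[s]=s&\text{in the differential case},\\[2pt]
D=\sigma,&\partial=1-\sigma,&[s]=q^s&\text{in the basic case}.
\end{array}$$
In both cases $D(z^s)=[s]z^s$, the map $\partial$ kills constants, and a series of the
form $\partial(y)$ has no term in $z^0$.

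Let $A,B$ be complex polynomials of degree $r$ and write
$$L:=B(D)-zA(D)=\sum_{k=0}^rp_k(z)D^k.$$
Note that $p_r(0)\ne0$. Suppose that we are given solutions
$f_i\in z^{\rho_i}(1+z\bbbc[[z]])$ of $L(f)=0$ for $1\le i\le r$, and that the numbers
$x_i:=[\rho_i]$ are distinct. Let $W:=(D^k(f_j))$ be their Wronskian matrix, with rows
indexed by $0\le k\le r-1$ and columns by $1\le j\le r$.

\begin{lemma}\label{inverse}
The matrix $W$ has an inverse $(v_{ik})$, and
$v_{ik}\in z^{-\rho_i}(\lambda_{ik}+z\bbbc[[z]])$, where
$$\sum_{k=0}^{r-1}\lambda_{ik}x^k=\prod_{j\ne i}\frac{x-x_j}{x_i-x_j}.$$
\end{lemma}

\begin{proof}
We have $W=U\,{\rm diag}(z^{\rho_1},\ldots,z^{\rho_r})$, where $U$ is a matrix of power
series with $U(0)=(x_j^k)$. The displayed polynomial takes the value $\delta_{ij}$ at
$x_j$, so $(\lambda_{ik})$ is the inverse of $U(0)$. Hence $U$ is invertible over
$\bbbc[[z]]$, and $W^{-1}={\rm diag}(z^{-\rho_1},\ldots,z^{-\rho_r})\,U^{-1}$.
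\end{proof}

Let $\bv_0,\ldots,\bv_{r-1}$ be the columns of $W^{-1}$ and set $\bv_{-1}=\bv_r=0$.
Operators act on vectors entry by entry. The $\bv_k$ with $0\le k\le r-1$ form a basis,
in which a column vector $\mathbf y=(y_i)$ has the expansion
\begin{equation}\label{coordinates}
\mathbf y=W^{-1}W\mathbf y=\sum_{k=0}^{r-1}\Big(\sum_{i=1}^rD^k(f_i)\,y_i\Big)\bv_k.
\end{equation}

\begin{proposition}\label{main}
There is a column vector $\bh$ with entries $h_i=\sum_{n\ge0}\eta_{in}z^{n-\rho_i}$
such that, for $0\le k\le r$,
\begin{equation}\label{columns}
p_k\bh=\begin{cases}\theta(\bv_k)+\bv_{k-1}&\text{in the differential case},\\
\bv_k-\sigma(\bv_{k-1})&\text{in the basic case},\end{cases}
\end{equation}
and, for all $i$ and all $n\ge1$,
\begin{equation}\label{recurrence}
B([\rho_i-n])\,\eta_{in}=A([\rho_i-n])\,\eta_{i,n-1}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $L_i:=\sum_{k=0}^{r-1}v_{ik}D^k$ satisfies $L_i(f_j)=\delta_{ij}$, so
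$\partial\circ L_i$ kills every $f_j$. Since $\theta$ is a derivation and $\sigma$ is
multiplicative, we have $\partial\circ L_i=\sum_{k=0}^rw_{ik}D^k$, where $w_{ik}$ is the
$i$-th entry of the right-hand side of~\eqref{columns}. Put
$h_i:=w_{ir}/p_r\in z^{-\rho_i}\bbbc[[z]]$. Then
$$\partial\circ L_i-h_iL=\sum_{k=0}^{r-1}(w_{ik}-p_kh_i)D^k$$
also kills every $f_j$. As $W$ is invertible, all the coefficients $w_{ik}-p_kh_i$
vanish. This proves~\eqref{columns}, and shows that $\partial\circ L_i=h_iL$.

Applying this identity to $z^s$ with $s=\rho_i-n$ we get
$$\partial(L_i(z^s))=h_i\cdot\big(B([s])z^s-A([s])z^{s+1}\big).$$
The coefficient of $z^0$ is zero on the left and
$B([s])\eta_{in}-A([s])\eta_{i,n-1}$ on the right. This proves~\eqref{recurrence}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hypergeometric equation}\label{hypergeometric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

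We take $D=\theta$ and
$$A(x)=\prod_{j=1}^r(x+a_j),\qquad B(x)=\prod_{j=1}^r(x+b_j-1),\qquad
\rho_i=x_i=1-b_i.$$
Then $p_k\in H[z]$ and $p_r=1-z$. We have $L(f_i)=0$, because $B(x_i)=0$ and the $n$-th
coefficient of $f_i(z)$ is $A(x_i+n-1)/B(x_i+n)$ times the preceding one.

\begin{proof}[Proof of Theorem~\ref{duality}]
The case $k=r$ of~\eqref{columns} reads $\bh=\bv_{r-1}/(1-z)$. By Lemma~\ref{inverse}
and~\eqref{recurrence} we therefore have
$$\eta_{i0}=\lambda_{i,r-1}=\prod_{j\ne i}\frac1{x_i-x_j}=c_i,\qquad
\eta_{in}=\eta_{i,n-1}\prod_{j=1}^r\frac{b_i-a_j+n-1}{b_i-b_j+n}.$$
Hence $h_i=c_ig_i$, and by~\eqref{coordinates} the coefficient of $\bv_k$ in
$\theta^l(\bh)$ is $M_{kl}$.

For $u\in H(z)$ and $0\le k\le r-1$, equation~\eqref{columns} gives
\begin{equation}\label{step}
\theta(u\bv_k)=-u\,\bv_{k-1}+\theta(u)\,\bv_k+\frac{up_k}{1-z}\,\bv_{r-1}.
\end{equation}
Only the first term on the right lowers the index. Starting from
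$\bh=\bv_{r-1}/(1-z)$, we find by induction on $l$ that
$$\theta^l(\bh)\in\frac{(-1)^l}{1-z}\,\bv_{r-1-l}+\sum_{k=r-l}^{r-1}H(z)\,\bv_k,
\qquad 0\le l\le r-1.$$
This contains all the assertions of the theorem.
\end{proof}

\begin{remark}
Formula~\eqref{step} computes each column of $(M_{kl})$ from the preceding one. For
$r=2$ we have $p_1=b_1-1-(a_1+a_2)z$, and one application gives
$\theta(\bh)=-\bv_0/(1-z)+(z+p_1)\bv_1/(1-z)^2$, which is the second column
of~\eqref{example}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The basic hypergeometric equation}\label{qhypergeometric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $D=\sigma$ and
$$A(x)=\prod_{j=1}^r(1-a_jx),\qquad B(x)=\prod_{j=1}^r(1-b_jx/q),\qquad
\rho_i=1-\beta_i,\quad x_i=q/b_i.$$
Then $p_k\in H_q[z]$, with $p_0=1-z$ and
$p_r=(-1)^r(q^{-r}b_1\cdots b_r-a_1\cdots a_rz)$. Again $L$ kills $f_i(q;z)$, because
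$B(x_i)=0$ and the $n$-th coefficient of this series is $A(q^{n-1}x_i)/B(q^nx_i)$ times
the preceding one.

\begin{proof}[Proof of Theorem~\ref{qduality}]
The case $k=0$ of~\eqref{columns} reads $\bh=\bv_0/(1-z)$. By Lemma~\ref{inverse}
and~\eqref{recurrence} we therefore have
\begin{align*}
\eta_{i0}&=\lambda_{i0}=\prod_{j\ne i}\frac{x_j}{x_j-x_i}
=\prod_{j\ne i}\frac{b_i}{b_i-b_j}=c_i(q)\,q^{\beta_i-1},\\
\eta_{in}&=\eta_{i,n-1}\prod_{j=1}^r\frac{1-q^{1-n}a_j/b_i}{1-q^{-n}b_j/b_i}
=\eta_{i,n-1}\,qt\prod_{j=1}^r\frac{1-q^{n-1}b_i/a_j}{1-q^nb_i/b_j}.
\end{align*}
Hence $\bh=\sigma(\bg)$, where $\bg$ is the column vector with entries
$c_i(q)g_i(q;z)$. By~\eqref{coordinates} the coefficient of $\bv_k$ in $\sigma^l(\bg)$
is $M_{kl}(q)$.

The case $k=r$ of~\eqref{columns} reads $p_r\,\sigma(\bg)=-\sigma(\bv_{r-1})$. Applying
$\sigma^{-1}$ we get
$$\bg=-\frac{\bv_{r-1}}{p_r(z/q)}
=\frac{(-1)^{r+1}q^r}{b_1\cdots b_r-a_1\cdots a_rq^{r-1}z}\,\bv_{r-1},$$
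which is the theorem for $l=0$.

For $u\in H_q(z)$ and $0\le k\le r-2$, equation~\eqref{columns} gives
$$\sigma(u\bv_k)=u(qz)\Big(\bv_{k+1}-\frac{p_{k+1}}{1-z}\,\bv_0\Big).$$
Starting from $\sigma(\bg)=\bv_0/(1-z)$, we find by induction on $l$ that
$$\sigma^l(\bg)\in\frac{1}{1-q^{l-1}z}\,\bv_{l-1}+\sum_{k=0}^{l-2}H_q(z)\,\bv_k,
\qquad 1\le l\le r-1.$$
This is the theorem for $l\ge1$.
\end{proof}

\end{document}
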